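\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Classification of Multiplicity-Free\\ Modules over Divergence-Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen classified the irreducible and indecomposable multiplicity-free graded modules over the simple generalized divergence-free Lie algebras $\cS(\G,D)$ with $\dim D\ge 3$. We give a short, self-contained proof of this theorem, which treats all $\G$ and $D$ at once. The main step is to read off the weights of a module from a quadratic and a cubic operator of degree zero.
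\end{abstract}

\section{Introduction}

The divergence-free vector fields form one of the four families of Lie algebras of Cartan type. Kawamoto \cite{Kaw} studied generalized Witt algebras, which are graded by an abelian group, and Dokovic and Zhao \cite{DZ} introduced their divergence-free subalgebras. For vector fields on a torus, tensor modules over the divergence-free algebra were investigated by Talboom \cite{T} and by Frisk Dubsky, Guo, Yao and Zhao \cite{FGYZ}. Billig and Talboom \cite{BT} classified the Harish-Chandra modules carrying a compatible action of the Laurent polynomials. Li, Tan and Wang \cite{LTW} and Mukherjee \cite{Mu} studied modules over semidirect products with the Laurent polynomials.

A graded module is \emph{multiplicity-free} if its homogeneous subspaces have dimension at most one. Such modules were classified by Kaplansky and Santharoubane \cite{KS} for the Virasoro algebra and by Zhao \cite{Z} for generalized Witt algebras. For the simple divergence-free algebras $\cS(\G,D)$ with $\dim D\ge3$, the classification is due to Chen \cite{C1}, who later used it to treat nongraded algebras \cite{C2}. Her proof, the only one we know of, begins with a long case analysis of the action of twelve generators when $\dim D=3$ and $\G\simeq\Z^3$. The general case is then reached by three applications of Zorn's lemma, which enlarge $\G$ and $D$.

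The aim of this paper is to prove Chen's theorem directly. The difficulty is that $\cS(\G,D)$ has no elements of degree zero, so a graded module does not come with weights. In the expected modules, however, the operators
\[
x^{-\al}\pa\cdot x^{\al}\pa \qquad\text{and}\qquad x^{-2\al}\pa\cdot x^{\al}\pa\cdot x^{\al}\pa
\]
act on a vector of weight $\la$ by $\la(\pa)^2$ and $\la(\pa)^3$. We use them to \emph{define} the weights of an arbitrary multiplicity-free module. This is possible because the first operator does not depend on $\al$. That identity holds whether or not any structure constants vanish, and it takes the place of the case analysis. No generators, induction on $\G$ or $D$, or earlier classification results are needed.

Several ingredients have predecessors. The quadratic operator and the restriction to subgroups of rank two appear in \cite[Lemmas 3.1 and 3.2]{C1}, and our treatment of the weight zero follows the plan of \cite[Lemma 5.3]{C1}. The second half of our Lemma \ref{le:plane} says that an abelian ideal acts associatively up to a scalar. Statements of this type were proved for irreducible modules over semidirect products by Guo, Liu and Zhao \cite{GLZ} and by Mukherjee \cite[Section 3]{Mu}. The first half rests on the standard fact that $[z,[z,y]]=0$ implies $[z,y]=0$ for a diagonalizable operator $z$.

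Throughout, $\F$ is a field of characteristic $0$; it need not be algebraically closed. In Section 2, we define the algebras and modules and state the theorem. In Section 3, we construct the weights. In Sections 4 and 5, we determine the action on the nonzero weights and on the weight zero, respectively.

\section{The Lie Algebras and Modules}

Let $D$ be a finite-dimensional vector space over $\F$ with $\dim D\ge3$. Let $\G$ be an additive subgroup of $D^*$ with $\bigcap_{\al\in\G}\ker\al=\{0\}$; equivalently, $\G$ spans $D^*$. The \emph{simple generalized divergence-free Lie algebra} is
\[
\cS=\cS(\G,D)=\bigoplus_{\al\in\G\setminus\{0\}}\cS_\al,\qquad \cS_\al=\{x^\al p\mid p\in\ker\al\},
\]
where $x^\al p$ is linear in $p$ and
\begin{equation}\label{eq:br}
[x^\al p,x^\be q]=x^{\al+\be}\bigl(\be(p)q-\al(q)p\bigr).
\end{equation}
The bracket is zero when $\al$ and $\be$ are proportional. A module $V=\bigoplus_{\theta\in\G}V_\theta$ is \emph{graded} if $\cS_\al V_\theta\subseteq V_{\theta+\al}$.

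For $\mu,\eta\in D^*$ and $\zeta\in\G$, the following graded modules have basis $\{v_\theta\mid\theta\in\G\}$:
\begin{align*}
\mathscr M_\mu:&\quad x^\al p\,v_\theta=(\theta+\mu)(p)v_{\theta+\al};\\
\mathscr A_{\zeta,\eta}:&\quad x^\al p\,v_\theta=(\theta+\zeta)(p)v_{\theta+\al}\ \ (\theta\ne-\zeta),
&& x^\al p\,v_{-\zeta}=\eta(p)v_{\al-\zeta};\\
\mathscr B_{\zeta,\eta}:&\quad x^\al p\,v_\theta=(\theta+\zeta)(p)v_{\theta+\al}\ \ (\theta\ne-\al-\zeta),
&& x^\al p\,v_{-\al-\zeta}=\eta(p)v_{-\zeta}.
\end{align*}
Let $\mathscr M'_\mu$ be the submodule of $\mathscr M_\mu$ spanned by the $v_\theta$ with $\theta\ne-\mu$. Thus $\mathscr M_\mu=\mathscr M'_\mu$ if $\mu\notin\G$, and $\mathscr M_\mu=\mathscr M'_\mu\oplus\F v_{-\mu}$ as modules if $\mu\in\G$.

The module $\mathscr M'_\mu$ is irreducible, so this notation agrees with \cite{C1}. Indeed, the two operators displayed in the introduction separate the $v_\theta$, so every submodule is spanned by basis vectors. Moreover, $v_{\theta'}\in\cS v_\theta$ whenever $\theta+\mu$ and $\theta'+\mu$ are linearly independent.

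The main result is the following theorem of Chen \cite[Theorem 2.3]{C1}.

\begin{theorem}\label{th:main}
Let $\dim D\ge3$, and let $V$ be a $\G$-graded $\cS(\G,D)$-module with $\dim V_\theta\le1$ for all $\theta\in\G$. If $V$ is irreducible or indecomposable, then it is isomorphic to one of
\[
\text{\rm(i) the trivial module }\F;\qquad \text{\rm(ii) }\mathscr M'_\mu;\qquad
\text{\rm(iii) }\mathscr A_{\zeta,\eta};\qquad \text{\rm(iv) }\mathscr B_{\zeta,\eta},
\]
where $\mu\in D^*$, $\zeta\in\G$ and $\eta\in D^*\setminus\{0\}$.
\end{theorem}

The hypothesis may be read in the graded or in the ungraded sense. We only use that $V$ is nonzero and is not the direct sum of two nonzero graded submodules.

From now on, \emph{independent} means linearly independent over $\F$, and a \emph{plane} is an affine subspace of $D^*$ of dimension at most two. We need three elementary facts.

\begin{lemma}\label{le:lin}
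{\rm(a)} No coset of $\G$ in $D^*$ is covered by finitely many planes.

{\rm(b)} If $\al,\be\in\G$ are independent, then $[\cS_\al,\cS_\be]=\cS_{\al+\be}$.

{\rm(c)} Let $f_\al\in(\ker\al)^*$ be given for all $\al\in\G\setminus\{0\}$. Suppose that $f_\al=f_\be$ on $\ker\al\cap\ker\be$ whenever $\al,\be$ are independent. Then all the $f_\al$ are restrictions of one $f\in D^*$.
\end{lemma}

\begin{proof}
(a) Take independent $\al_1,\al_2,\al_3\in\G$. By the Vandermonde determinant, a plane contains at most three of the points $\nu+j\al_1+j^2\al_2+j^3\al_3$ ($j\in\Z$) of the coset $\nu+\G$.

(b) Choose $p\in\ker\al$ and $q\in\ker\be$ with $\be(p)=\al(q)=1$. Then $[x^\al p,x^\be q]=x^{\al+\be}(q-p)$, and
\begin{equation}\label{eq:gen}
[x^\al p,x^\be\pa]=x^{\al+\be}\pa\qquad\text{for }\pa\in\ker\al\cap\ker\be.
\end{equation}
These elements span $\cS_{\al+\be}$.

(c) The extensions of $f_\al$ to $D$ form an affine line $L_\al\subset D^*$ with direction $\al$. By hypothesis, $L_\al$ meets $L_\be$ when $\al,\be$ are independent. Three pairwise meeting lines with independent directions are concurrent, since the sides of a triangle are coplanar. Fix independent $\al_1,\al_2\in\G$, and let $f$ be the common point of $L_{\al_1}$ and $L_{\al_2}$. Then $f\in L_\ga$ for every $\ga\in\G\setminus(\F\al_1+\F\al_2)$. Fix one such $\ga$. If $0\ne\be\in\G\cap(\F\al_1+\F\al_2)$, then $\be,\al_i,\ga$ are independent for some $i$, so $f\in L_\be$ as well.
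\end{proof}

We shall use (a) without comment when choosing elements outside finitely many planes.

\section{The Weights of a Multiplicity-Free Module}

In Sections 3 to 5, $M=\bigoplus_{\theta\in\G}M_\theta$ is a graded $\cS$-module with $\dim M_\theta=1$ for every $\theta$. Products of elements of $\cS$ are understood as operators on $M$. For $\al\in\G\setminus\{0\}$ and $\pa\in\ker\al$, put
\[
Q_\al(\pa)=x^{-\al}\pa\cdot x^\al\pa,\qquad C_\al(\pa)=x^{-2\al}\pa\cdot x^\al\pa\cdot x^\al\pa.
\]
These operators have degree zero, so they act on each $M_\theta$ by scalars.

\begin{lemma}\label{le:plane}
Let $\al,\be\in\G$ be independent and let $\pa\in\ker\al\cap\ker\be$. Then $Q_\al(\pa)=Q_\be(\pa)$. If this operator is nonzero on $M_\theta$, then there is $h\in\F\setminus\{0\}$ such that, on $M_\theta$,
\[
Q_\al(\pa)=h^2,\qquad C_\al(\pa)=C_\be(\pa)=h^3,\qquad x^\al\pa\cdot x^\be\pa=h\,x^{\al+\be}\pa.
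\]
\end{lemma}

\begin{proof}
Let $\La=\Z\al+\Z\be$. For $\si\in\La\setminus\{0\}$, write $t_\si=x^\si\pa$ and $Q_\si=t_{-\si}t_\si$. By \eqref{eq:br}, the $t_\si$ generate a commutative algebra $R$ of operators, and
\begin{equation}\label{eq:der}
[x^\ga q,t_\si]=\si(q)\,t_{\si+\ga}\qquad\text{for }\ga\in\La\setminus\{0\},\ q\in\ker\ga.
\end{equation}
The right side is read as $0$ when $\si=-\ga$.

\smallskip
\emph{Step 1. $Q_\al=Q_\be$.}
Choose $q\in\ker\be$ with $\al(q)=1$, and put $y=x^\be q$. By \eqref{eq:der} we have $[Q_\al,y]\in R$, so $[Q_\al,[Q_\al,y]]=0$. Let $Q_\al$ act on $M_\nu$ and $M_{\nu+\be}$ by $c$ and $c'$. On $M_\nu$, the single and double commutators are $(c'-c)y$ and $(c'-c)^2y$. Hence the single one vanishes too, and
\[
0=[y,Q_\al]=t_{\al+\be}t_{-\al}-t_\al t_{\be-\al}.
\]
Bracketing this with $x^{-\be}q$ and using \eqref{eq:der}, we get
\[
2Q_\al=Q_{\al+\be}+Q_{\al-\be}.
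\]
The right side is symmetric in $\al$ and $\be$. Interchanging them gives $Q_\al=Q_\be$.

\smallskip
\emph{Step 2. The scalar $h$.}
Step 1 applies to any independent pair in $\La$, so all the $Q_\si$ are equal to one operator $Q$. Suppose that $Q=c\ne0$ on $M_\theta$. Then $t_\si M_\theta=M_{\theta+\si}$ for all $\si\ne0$. As $Q$ commutes with $t_\si$, we have $Q=c$ on $N=\bigoplus_{\rho\in\La}M_{\theta+\rho}$. So every $t_\si$ is invertible on $N$. Take $0\ne w_0\in M_\theta$, and define a basis of $N$ by $w_{i\al+j\be}=t_\al^it_\be^jw_0$. Since $R$ is commutative,
\[
t_\si w_\rho=f(\si)w_{\rho+\si},
\]
where $f(\si)\ne0$ does not depend on $\rho$.

Fix $\ga\in\La\setminus\{0\}$ and $q\in\ker\ga$ with $q$ not annihilated by $\La$. Write $x^\ga q\,w_\rho=e(\rho)w_{\rho+\ga}$. By \eqref{eq:der},
\[
e(\rho+\si)-e(\rho)=
\begin{cases}
\si(q)f(\si+\ga)/f(\si)&\text{if }\si\notin\F\ga,\\
0&\text{if }\si\in\F\ga.
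\end{cases}
\]
This difference does not depend on $\rho$, so it is additive in $\si$. Both it and the nonzero map $\si\mapsto\si(q)$ factor through $\La/(\La\cap\F\ga)\simeq\Z$, so they are proportional. Thus there is a scalar $\chi(\ga)\ne0$ with
\[
f(\si+\ga)=\chi(\ga)f(\si)\qquad\text{for }\si\in\La\setminus\F\ga.
\]
For independent $\si,\ga$, it follows that $\chi(\ga)f(\si)=\chi(\si)f(\ga)$. Hence $h=f(\ga)/\chi(\ga)$ is the same for all $\ga\in\La\setminus\{0\}$, and
\[
t_\ga t_\si=h\,t_{\ga+\si}\quad\text{on $N$, for independent }\ga,\si\in\La.
\]
Applying this repeatedly gives $t_{-\ga}t_\ga t_\si=h^2t_\si$ and $t_{-2\ga}t_\ga t_\ga t_\si=h^3t_\si$ on $N$. Cancelling $t_\si$ completes the proof.
\end{proof}

\begin{lemma}\label{le:weight}
For each $\theta\in\G$, there is $\la_\theta\in D^*$ such that, for all $\al\in\G\setminus\{0\}$ and $\pa\in\ker\al$, we have on $M_\theta$
\begin{equation}\label{eq:QC}
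Q_\al(\pa)=\la_\theta(\pa)^2,\qquad\text{and}\qquad C_\al(\pa)=\la_\theta(\pa)^3\ \text{ if }\la_\theta(\pa)\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\al$. The scalars by which $Q_\al(\pa)$ and $C_\al(\pa)$ act on $M_\theta$ are homogeneous polynomials $Q$ and $C$ in $\pa\in\ker\al$, of degrees $2$ and $3$. Choose $\be,\ga\in\G$ with $\al,\be,\ga$ independent. By Lemma \ref{le:plane}, the polynomial $Q\,(C^2-Q^3)$ vanishes on the infinitely many hyperplanes $\ker\al\cap\ker(\be+j\ga)$ ($j\in\Z$) of $\ker\al$. It is therefore zero.

If $Q=0$, put $f_\al=0$. Otherwise $C^2=Q^3$, so $Q$ divides $C$ by unique factorization. Then $f_\al=C/Q$ is a linear form with $Q=f_\al^2$ and $C=f_\al^3$. In both cases \eqref{eq:QC} holds with $f_\al$ in place of $\la_\theta$.

For independent $\al,\be$ and $\pa\in\ker\al\cap\ker\be$, Lemma \ref{le:plane} shows that $f_\al(\pa)$ and $f_\be(\pa)$ are either both $0$ or both $h$. Now Lemma \ref{le:lin}(c) gives $\la_\theta$.
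\end{proof}

\begin{lemma}\label{le:nonzero}
If $\cS M\ne0$, then $\la_\nu\ne0$ for some $\nu\in\G$.
\end{lemma}

\begin{proof}
For distinct $\theta,\theta'\in\G$, write $\theta\to\theta'$ if $\cS_{\theta'-\theta}M_\theta\ne0$. We claim:
\begin{equation}\label{eq:arrow}
\text{if $\theta\to\theta'$, then $\theta\to\nu\to\theta'$ for all $\nu\in\G$ outside some plane.}
\end{equation}
Let $\ga=\theta'-\theta$, and let $w,w'$ span $M_\theta,M_{\theta'}$. Choose $\xi\in D^*$ with $x^\ga p\,w=\xi(p)w'$ for $p\in\ker\ga$; then $\xi\notin\F\ga$. Take $\al\in\G\setminus(\F\ga+\F\xi)$ and put $\be=\ga-\al$. For $p\in\ker\al$ and $q\in\ker\be$,
\[
x^\al p\cdot x^\be q\,w-x^\be q\cdot x^\al p\,w=\bigl(\be(p)\xi(q)-\xi(p)\al(q)\bigr)w'.
\]
Since $\al,\be,\xi$ are independent, the right side is a bilinear form of rank two in $(p,q)$. Each term on the left has rank at most one, because $M_{\theta+\al}$ and $M_{\theta+\be}$ are one-dimensional. So neither term vanishes identically. Thus $\theta\to\theta+\al\to\theta'$, which proves \eqref{eq:arrow}.

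As $\cS M\ne0$, \eqref{eq:arrow} gives a path $\theta\to\nu\to\theta'$. Applying \eqref{eq:arrow} to both arrows, we find $\rho$ with $\theta\to\rho\to\nu$ and $\nu\to\rho\to\theta'$. In particular $\nu\to\rho\to\nu$. So on $M_\nu$, the scalar $Q_{\rho-\nu}(\pa)$ is a product of two nonzero linear forms in $\pa$. Hence $\la_\nu\ne0$.
\end{proof}

\section{The Case of Nonzero Weights}

Suppose that $\al\in\G\setminus\{0\}$ and $\la_\theta\notin\F\al$. In bases of $M_\theta$ and $M_{\theta+\al}$, the operator $x^\al p:M_\theta\to M_{\theta+\al}$ is given by a linear form in $p\in\ker\al$. By \eqref{eq:QC}, this form divides the nonzero polynomial $\la_\theta(p)^2$. Hence there is a unique isomorphism $u_\al:M_\theta\to M_{\theta+\al}$ such that
\begin{equation}\label{eq:u}
x^\al p=\la_\theta(p)\,u_\al\quad\text{on $M_\theta$, for all }p\in\ker\al.
\end{equation}

\begin{lemma}\label{le:shift}
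Let $\al,\be,\theta\in\G$ with $\al,\be,\la_\theta$ independent. Then $u_\al u_\be=u_{\al+\be}$ on $M_\theta$, and $\la_{\theta+\be}=\la_\theta+\be$.
\end{lemma}

\begin{proof}
Let $\pa\in\ker\be$ with $\la_\theta(\pa)\ne0$. Then $x^\be\pa$ maps $M_\theta$ onto $M_{\theta+\be}$ and commutes with $Q_\be(\pa)$ and $C_\be(\pa)$. By \eqref{eq:QC}, $\la_{\theta+\be}(\pa)=\la_\theta(\pa)$. Such elements $\pa$ span $\ker\be$, so $\la_{\theta+\be}-\la_\theta\in\F\be$. Likewise $\la_{\theta+\al}-\la_\theta\in\F\al$.

Now choose $\pa$ with $\al(\pa)=\be(\pa)=0$ and $\la_\theta(\pa)=1$. Then $\la_{\theta+\al}(\pa)=\la_{\theta+\be}(\pa)=1$. So for $\si\in\{\al,\be,\al+\be\}$, the map $u_\si$ is defined and equals $x^\si\pa$ on each of $M_\theta$, $M_{\theta+\al}$, $M_{\theta+\be}$. By \eqref{eq:QC}, the scalar $h$ in Lemma \ref{le:plane} is $1$. Therefore
\[
u_\al u_\be=u_\be u_\al=u_{\al+\be}\quad\text{on }M_\theta.
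\]
Finally, take $p\in\ker\al$ with $\be(p)=1$. By \eqref{eq:u}, the relation \eqref{eq:gen} on $M_\theta$ reads $\la_{\theta+\be}(p)-\la_\theta(p)=1$. Since $\la_{\theta+\be}-\la_\theta\in\F\be$, this difference equals $\be$.
\end{proof}

Assume from now on that $\cS M\ne0$. By Lemma \ref{le:nonzero}, we may fix $\nu$ with $\la_\nu\ne0$. Put
\[
\mu=\la_\nu-\nu,\qquad X=(\G+\mu)\setminus\{0\},\qquad M(a)=M_{a-\mu}\quad\text{for }a\in\G+\mu.
\]

\begin{lemma}\label{le:basis}
There are nonzero vectors $v(a)\in M(a)$, $a\in X$, such that
\begin{equation}\label{eq:act}
x^\al p\,v(a)=a(p)\,v(a+\al)
\end{equation}
for all $\al\in\G\setminus\{0\}$ and $p\in\ker\al$, whenever $a$ and $a+\al$ lie in $X$.
\end{lemma}

\begin{proof}
The equality $\la_{a-\mu}=a$ holds for $a=a_0:=\la_\nu$. If it holds for $a\in X$, then it holds for every $b\in X\setminus\F a$, by Lemma \ref{le:shift} with $\be=b-a$ and any $\al\in\G\setminus(\F a+\F b)$. Every element of $X$ is reached from $a_0$ in at most two such steps, so $\la_{a-\mu}=a$ for all $a\in X$.

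For independent $a,b\in X$, let $u_{b,a}:M(a)\to M(b)$ be the isomorphism $u_{b-a}$ of \eqref{eq:u}. By Lemma \ref{le:shift},
\begin{equation}\label{eq:coc}
u_{c,b}\,u_{b,a}=u_{c,a}\qquad\text{for independent }a,b,c\in X.
\end{equation}
Fix $0\ne v\in M(a_0)$. For $a\in X$, choose $b\in X\setminus(\F a_0\cup\F a)$ and set
\[
v(a)=u_{a,b}\,u_{b,a_0}v.
\]
If $c\in X$ lies outside the planes $\F a_0+\F b$ and $\F a+\F b$, then \eqref{eq:coc} gives
\[
u_{a,b}\,u_{b,a_0}v=u_{a,b}\,u_{b,c}\,u_{c,a_0}v=u_{a,c}\,u_{c,a_0}v.
\]
Any two choices of $b$ admit a common $c$, so $v(a)$ does not depend on $b$.

Let $a$ and $a'=a+\al$ lie in $X$. If they are independent, take $b\in X$ outside $\F a+\F a'$ and $\F a_0$. Then
\[
u_{a',a}v(a)=u_{a',a}\,u_{a,b}\,u_{b,a_0}v=u_{a',b}\,u_{b,a_0}v=v(a'),
\]
and \eqref{eq:act} follows from \eqref{eq:u}.

If $a$ and $a'$ are dependent, then $\al\in\F a$. Write $\al=\be+\ga$ with $\be,\ga\in\G\setminus\F a$. Both $a+\be$ and $a+\ga$ are independent of $a$ and of $a'$. So for $p\in\ker\be$ and $q\in\ker\ga$, the case just proved gives
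\[
[x^\be p,x^\ga q]\,v(a)=a\bigl(\ga(p)q-\be(q)p\bigr)\,v(a').
\]
This is \eqref{eq:act} for the element $[x^\be p,x^\ga q]$. Such elements span $\cS_\al$ by Lemma \ref{le:lin}(b).
\end{proof}

\section{The Case of Weight Zero}

We keep the assumption $\cS M\ne0$ and the notation of Section 4.

\begin{lemma}\label{le:all}
Either $M\simeq\mathscr M_\mu$, or $\mu\in\G$ and $M$ is isomorphic to $\mathscr A_{\mu,\eta}$ or $\mathscr B_{\mu,\eta}$ for some $\eta\in D^*\setminus\{0\}$. The isomorphism preserves degrees.
\end{lemma}

\begin{proof}
If $\mu\notin\G$, then Lemma \ref{le:basis} gives $M\simeq\mathscr M_\mu$, with $v_\theta=v(\theta+\mu)$. Suppose that $\mu\in\G$, so that $X=\G\setminus\{0\}$. Choose $0\ne v(0)\in M(0)$, and define $g_\al,g'_\al\in(\ker\al)^*$ by
\[
x^\al p\,v(0)=g_\al(p)\,v(\al),\qquad x^\al p\,v(-\al)=g'_\al(p)\,v(0).
\]
Let $\al,\be$ be independent and $\pa\in\ker\al\cap\ker\be$. Applying \eqref{eq:gen} to $v(0)$ and to $v(-\al-\be)$, and using \eqref{eq:act}, we obtain
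\[
g_\be(\pa)=g_{\al+\be}(\pa),\qquad g'_\be(\pa)=g'_{\al+\be}(\pa).
\]
The right sides are symmetric in $\al,\be$, so $g_\al(\pa)=g_\be(\pa)$ and $g'_\al(\pa)=g'_\be(\pa)$. By Lemma \ref{le:lin}(c), the $g_\al$ are restrictions of one $\eta\in D^*$, and the $g'_\al$ are restrictions of one $\eta'\in D^*$.

For independent $\al,\be$ and any $p\in\ker\al$, $q\in\ker\be$, applying \eqref{eq:br} to $v(-\be)$ gives
\[
\eta(p)\eta'(q)+\be(p)\al(q)=\be(p)\al(q).
\]
So $\eta(p)\eta'(q)=0$. If $\eta$ and $\eta'$ were both nonzero, an independent pair with $\al\notin\F\eta$ and $\be\notin\F\eta'$ would contradict this. Hence $\eta'=0$ or $\eta=0$, and accordingly $M\simeq\mathscr A_{\mu,\eta}$ or $M\simeq\mathscr B_{\mu,\eta'}$. If both vanish, then $M\simeq\mathscr M_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\cS V=0$, then $V$ is the one-dimensional trivial module. Otherwise, let $T$ be the graded module with zero action which has dimension one in the degrees where $V_\theta=0$, and dimension zero in the other degrees. Lemma \ref{le:all} applies to $M=V\oplus T$.

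The summand $T$ is spanned by basis vectors $v_\theta$ which are annihilated by $\cS$ and do not lie in $\cS M$. In the modules of Lemma \ref{le:all}, only $v_{-\mu}$ can be annihilated by $\cS$. For $\eta\ne0$, this vector is not annihilated in $\mathscr A_{\mu,\eta}$, and it lies in $\cS M$ for $M=\mathscr B_{\mu,\eta}$. So in these two cases $T=0$, and $V$ is of type (iii) or (iv).

In the remaining case $M\simeq\mathscr M_\mu$, and $V$ is isomorphic to $\mathscr M_\mu$ or $\mathscr M'_\mu$. These coincide if $\mu\notin\G$, and the first is decomposable if $\mu\in\G$. Thus $V\simeq\mathscr M'_\mu$.
\end{proof}

\end{document}
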